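\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\begin{document}

\title[Gibbs dynamics for the 2-$d$ defocusing NLS]
{A short construction of Gibbs dynamics for the 2-$d$ defocusing
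nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Thomann proved that the defocusing Wick ordered nonlinear
Schr\"odinger equations on a closed surface or a bounded planar domain have
global solutions whose law at each time is the Gibbs measure. We give a
short, self-contained proof of their theorem. The renormalized energy and
the renormalized nonlinearity are both controlled by one deterministic
tensor, and this tensor is estimated by Bessel's inequality. The geometry
enters only through the pointwise variance of the truncated free field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear Schr\"odinger equations}

Fix an integer $m\ge2$. This note concerns the defocusing nonlinear
Schr\"odinger equation (NLS) with a Wick ordered nonlinearity,
\begin{equation}\label{NLS}
\begin{cases}
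i\dt u+\Delta u=\wick{|u|^{2m-2}u}\\
u|_{t=0}=\phi,
\end{cases}
\qquad (t,x)\in\R\times\M.
\end{equation}
Here $\M$ is a compact Riemannian surface without boundary, or a bounded
domain in $\R^2$ with the Dirichlet or Neumann condition. In the Neumann
case we take the boundary to be Lipschitz.\footnote{Without some regularity
the Neumann spectrum need not be discrete. The proof in \cite{OT} uses the
estimates of \cite{SS}, which are for smooth boundaries, so all the domains
treated there are included.}
Our purpose is to give a simple proof of the main result of Oh and Thomann
\cite[Theorems 1.4 and 1.5]{OT}, which is Theorem~\ref{THM} below.

Let $\{\varphi_n\}_{n\in\N}$ be a real-valued orthonormal basis of $L^2(\M)$
with $-\Delta\varphi_n=\ld_n^2\varphi_n$ and $\ld_n\ge0$. We write
$u=\sum_n\ft u(n)\varphi_n$ and $\jb{\ld}=(1+\ld^2)^{1/2}$, and define
$H^s=H^s(\M)$ by the norm
\[
\|u\|_{H^s}^2=\sum_n\jb{\ld_n}^{2s}|\ft u(n)|^2 .
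\]
For real $N\ge1$, let $\PP_N$ be the projection onto
$E_N=\operatorname{span}_\C\{\varphi_n:\ld_n\le N\}$, and put $u_N=\PP_Nu$.
We identify $\C$ with $\R^2$ throughout.

\subsection{Gibbs measures}

Fix an inverse temperature $\beta>0$. All constants may depend on $\M$, $m$
and $\beta$. The free field $\mu$, whose formal density is
$\exp(-\frac\beta2\|u\|_{H^1}^2)$, is the law of
\begin{equation}\label{field}
u=\sum_n a_n\xi_n,
\qquad
a_n(x)=\frac{\varphi_n(x)}{\sqrt\beta\,\jb{\ld_n}},
\end{equation}
where the $\xi_n$ are independent standard Gaussian vectors in $\R^2$. The
variance of $u_N(x)$ is
\[
\s_N(x)=\E|u_N(x)|^2=2\sum_{\ld_n\le N}a_n(x)^2 .
\]
None of $\mu$, $\PP_N$, $\s_N$ depends on the choice of eigenbasis. We need
only two facts about them, both immediate from Lemma~\ref{LEM:Sob}: for every
$\eps>0$ and $s<0$,
\begin{equation}\label{var}
\sup_{x\in\M}\s_N(x)\le C_\eps N^\eps,
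\qquad
\int\|u\|_{H^s}^4\,d\mu<\infty .
\end{equation}
In particular $\mu(H^s)=1$ for all $s<0$. The field is not in $L^2(\M)$,
however, and the potential energy in the Gibbs weight has to be renormalized.

\subsection{Wick renormalization}

For $z\in\C$ and $\s\ge0$, let
\begin{equation}\label{W}
W(z;\s)=\sum_{\ell=0}^m c_\ell|z|^{2\ell},
\qquad
c_\ell=\frac{(m!)^2}{(\ell!)^2(m-\ell)!}(-\s)^{m-\ell}.
\end{equation}
For $\s>0$ this equals $(-1)^mm!\,\s^mL_m(|z|^2/\s)$, where $L_m$ is the
Laguerre polynomial. As in \cite{OT}, the Wick powers are
\[
\wick{|u_N|^{2m}}=W(u_N;\s_N),
\qquad
\wick{|u_N|^{2m-2}u_N}=\tfrac1{2m}(\nb_zW)(u_N;\s_N),
\]
where $\nb_z=2\partial_{\bar z}$ is the gradient on $\R^2$. The truncated
potential energy and nonlinearity are
\[
G_N(u)=\frac1{2m}\int_\M\wick{|u_N|^{2m}}dx,
\qquad
F_N(u)=\PP_N\big(\wick{|u_N|^{2m-2}u_N}\big).
\]

\begin{proposition}\label{PROP:G}
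Let $0<\eps<1$. For all $p\ge2$ and $M\ge N\ge1$,
\[
\|G_M-G_N\|_{L^p(\mu)}\le C_\eps\,p^mN^{-1+\eps}.
\]
\end{proposition}

Thus $G_N$ has a limit $G$ in $L^p(\mu)$ for every finite $p$.

\begin{proposition}\label{PROP:Gibbs}
For every finite $p\ge1$, the functions $e^{-\beta G_N}$ are bounded in
$L^p(\mu)$ and converge there to $e^{-\beta G}$.
\end{proposition}

We may therefore define the truncated Gibbs measures and the Gibbs measure
as the probability measures
\[
d\rho_N=Z_N^{-1}e^{-\beta G_N}d\mu,
\qquad
d\rho=Z^{-1}e^{-\beta G}d\mu .
\]
The measure $\rho$ is called $P^{(2m)}_2$ in \cite{OT}.

\subsection{Invariant dynamics}

The next statement gives a meaning to the right-hand side of \eqref{NLS}.

\begin{proposition}\label{PROP:F}
Let $-1\le s<0$ and $0<\eps<|s|$. For all $p\ge2$ and $M\ge N\ge1$,
\[
\|F_M-F_N\|_{L^p(\mu;H^s)}\le C_{s,\eps}\,p^{m-\frac12}N^{s+\eps}.
\]
\end{proposition}

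Let $F(u)=\wick{|u|^{2m-2}u}$ be a Borel representative of the limit. By a
\emph{global solution} of \eqref{NLS} we mean a function $u$ such that, for
every $s<0$, we have $u\in C(\R;H^s)$, the sequence $\{F_N(u)\}_{N\in\N}$
converges to $F(u)$ in $L^1_{\rm loc}(\R;H^s)$, and
\begin{equation}\label{Duh}
u(t)=e^{it\Delta}u(0)-i\int_0^te^{i(t-t')\Delta}F(u(t'))\,dt'
\qquad\text{for all }t\in\R .
\end{equation}
Such a function also solves \eqref{NLS} in the sense of distributions, which
is the notion used in \cite{OT}. Let $\X=C(\R;H^{-4})$, with the topology of
uniform convergence on compact intervals. This is a Polish space.

\begin{theorem}\label{THM}
Let $m\ge2$ be an integer. There is a Borel set $\Sigma$ with
$\rho(\Sigma)=1$ such that every $\phi\in\Sigma$ is the initial value of a
global solution
\[
u\in\bigcap_{s<0}C(\R;H^s(\M))
\]
of \eqref{NLS}. Moreover, there is a probability measure $\nu$ on $\X$,
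carried by global solutions, under which $u(t)$ has law $\rho$ for every
$t\in\R$.
\end{theorem}

As in \cite{OT}, uniqueness is not asserted, and under $\nu$ the solution
need not be a function of $u(0)$.

On $\T^2$, stronger results with uniqueness are due to Bourgain \cite{Bo} for
$m=2$ and to Deng, Nahmod and Yue \cite{DNY} for all $m$. They require a
delicate dispersive analysis. In the general geometry, the case $m=2$ of
Theorem~\ref{THM} was obtained by Burq, Thomann and Tzvetkov \cite{BTT}, with
a compactness method that originates in \cite{AC,DPD}. For general $m$, Oh
and Thomann prove one orthogonality relation for the energy and another for
the nonlinearity. These reduce the problem to estimates on powers of the
truncated Green function, which they obtain from the spectral cluster bounds
of \cite{SS}, Weyl's law, interpolation and the fractional Leibniz rule.
Later, Ammari, Farhat and Sohinger \cite{AFS} deduced the existence of Gibbs
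dynamics for a large class of equations from an infinite-dimensional
superposition principle. Their criterion assumes that the energy has a square
integrable Malliavin derivative and that the Gibbs weight is square
integrable, so estimates such as
Propositions~\ref{PROP:G}--\ref{PROP:F} are still needed as an input.

The proof given here uses none of these tools. It rests on three
observations.
\begin{enumerate}
\item[(i)] As a polynomial in the $\xi_n$, the difference $Y=G_M-G_N$ is an
eigenfunction of the Ornstein--Uhlenbeck operator. Integration by parts then
bounds all moments of $Y$ and of $\nb Y$ by the norm of the constant tensor
$\nb^{2m}Y$.
\item[(ii)] Every nonzero entry of this tensor involves a frequency larger
than $N$. Bessel's inequality in that one index gives
$|\nb^{2m}Y|^2\le CN^{-2}\int_\M\s_M^{2m-1}dx$. No kernel is ever estimated
off the diagonal.
\item[(iii)] The quantity $\|F_M-F_N\|_{H^{-1}}$ is a constant multiple of
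$|\nb Y|$, and the rate in (ii) is good enough to pass from $H^{-1}$ to every
$H^s$, $s<0$. The nonlinearity therefore needs no estimate of its own.
\end{enumerate}
The passage to the limit in the equation is done directly on the laws, and
continuity in $H^s$ is read off from \eqref{Duh} at the end. This removes the
interpolation in time and the Skorokhod representation used in \cite{OT}.

\begin{remark}
Step (ii), and the use made of its rate in (iii), are the main
simplifications. We have not seen them used for this problem. The other
ingredients are borrowed. The nonlinearity is treated as the Malliavin
derivative of the energy by Ammari and Sohinger \cite{AS}.
Lemma~\ref{LEM:mom} is a form of the Wiener chaos estimate, a classical
consequence of hypercontractivity \cite{Ne2}. Its proof by integration by
parts is also known: we recall it from the literature on Malliavin calculus,
where we believe it is attributed to Nualart (for this circle of ideas see
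\cite[Section 7]{Ha}). Subsections~\ref{SUB:var} and~\ref{SUB:Nel} follow
Nash \cite{Na} and Nelson \cite{Ne1}, respectively. Section~\ref{SEC:dyn}
keeps the compactness scheme of \cite{AC,DPD,BTT,OT}, and identifies the
limit as in the proof of the superposition principle in
\cite[Theorem 8.2.1]{AGS}.
\end{remark}

\begin{remark}
In \cite{OT} the densities are written for $\beta=1$, while the random series
is normalized as for $\beta=2$. Lemma~\ref{LEM:inv} needs the same $\beta$ in
$\mu$ and in the weight, and we leave $\beta$ free so as to cover both
conventions. Multiplying $G_N$ and $F_N$ by a common positive constant also
changes nothing in the proofs.
\end{remark}

Section~\ref{SEC:Gibbs} contains the proofs of Propositions~\ref{PROP:G}
and~\ref{PROP:Gibbs}. We deduce Proposition~\ref{PROP:F} in
Section~\ref{SEC:F}, and Theorem~\ref{THM} in Section~\ref{SEC:dyn}.

\section{Construction of the Gibbs measure}\label{SEC:Gibbs}

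\subsection{The variance of the free field}\label{SUB:var}

The following lemma is the Sobolev embedding $H^{1+\eps/2}\subset L^\infty$,
written in the eigenbasis. We recall the standard proof, since it applies to
all our geometries at once.

\begin{lemma}\label{LEM:Sob}
For every $\eps>0$, we have
$\displaystyle\sup_{x\in\M}\sum_n\jb{\ld_n}^{-2-\eps}\varphi_n(x)^2<\infty$.
\end{lemma}

\begin{proof}
The heat semigroup is a contraction on $L^1(\M)$, and Nash's inequality
$\|f\|_{L^2}^2\le C\|f\|_{L^1}\|f\|_{H^1}$ holds for $f\in H^1$; see
\cite{Na} and \cite[Chapters 1 and 2]{Da}. (The inequality passes from $\R^2$
to $\M$ by a partition of unity, by extension by zero, or by an extension
operator for Lipschitz domains.) Hence, for $f\in L^2$ with $\|f\|_{L^1}=1$,
the function $y(t)=\|e^{t(\Delta-1)}f\|_{L^2}^2$ satisfies
$y'=-2\|e^{t(\Delta-1)}f\|_{H^1}^2\le-cy^2$, and so $y(t)\le(ct)^{-1}$.
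By duality, $\|e^{t(\Delta-1)}\|_{L^2\to L^\infty}^2\le(ct)^{-1}$, that is,
\[
\sum_ne^{-2t\jb{\ld_n}^2}\varphi_n(x)^2\le\frac1{ct}.
\]
Multiply by $t^{\eps/2}$ and integrate over $0<t<1$.
\end{proof}

The first bound in \eqref{var} follows at once. Integrating in $x$ gives
$\sum_n\jb{\ld_n}^{2s-2}<\infty$ for $s<0$. The second bound then follows by
applying the triangle inequality in $L^2(\mu)$ to
$\|u\|_{H^s}^2=\beta^{-1}\sum_n\jb{\ld_n}^{2s-2}|\xi_n|^2$.

\subsection{Moments of Gaussian polynomials}

Give $\R^d$ the standard Gaussian measure, and let
$L=\xi\cdot\nb_\xi-\Delta_\xi$ act componentwise on vector-valued functions.
We write $|\cdot|$ for the Euclidean norm of a vector or tensor.

\begin{lemma}\label{LEM:mom}
Let $X:\R^d\to\R^r$ be a polynomial map with $LX=kX$, where $k\ge0$ is an
integer. Then $L\nb X=(k-1)\nb X$, the tensor $\nb^kX$ is constant, and
\[
\|X\|_{L^p}\le p^{k/2}\,|\nb^kX|\qquad\text{for all }p\ge2 .
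\]
\end{lemma}

\begin{proof}
The first claim follows from $\partial_jL=L\partial_j+\partial_j$. For the
others we use induction on $k$. If $k=0$, then
$\E|\nb X|^2=\E[X\cdot LX]=0$, so $X$ is constant. If $k\ge1$, integration by
parts and H\"older's inequality give
\begin{align*}
k\,\E|X|^p
&=\E\big[|X|^{p-2}X\cdot LX\big]
=\E\big[\nb(|X|^{p-2}X)\cdot\nb X\big]\\
&\le(p-1)\,\E\big[|X|^{p-2}|\nb X|^2\big]
\le p\,\|X\|_{L^p}^{p-2}\|\nb X\|_{L^p}^2 .
\end{align*}
Thus $\|X\|_{L^p}\le\sqrt p\,\|\nb X\|_{L^p}$, and the induction hypothesis
applies to $\nb X$.
\end{proof}

\subsection{The top derivative of the energy}

Let $N\le M$. By \eqref{field}, we may regard $G_M$ and $G_N$ as polynomials
in the finitely many variables $\xi=(\xi_n)_{\ld_n\le M}$. The operators $L$
and $\nb$ refer to these variables.

\begin{lemma}\label{LEM:key}
Let $1\le N\le M\le2N$ and $Y=G_M-G_N$. Then $LY=2mY$ and, for every
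$\eps>0$,
\begin{equation}\label{key}
|\nb^{2m}Y|\le C_\eps N^{-1+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients in \eqref{W} satisfy
$(m-\ell)c_\ell=-\s(\ell+1)^2c_{\ell+1}$. Since
$\Delta_z|z|^{2\ell}=4\ell^2|z|^{2\ell-2}$, this says that
\[
z\cdot\nb_zW-\tfrac\s2\Delta_zW=2mW .
\]
Now $u_N(x)=\sum_{\ld_n\le N}a_n(x)\xi_n$ and
$\sum_{\ld_n\le N}a_n(x)^2=\frac12\s_N(x)$. By the chain rule, the function
$W(u_N(x);\s_N(x))$ is therefore an eigenfunction of $L$ with eigenvalue
$2m$, for each $x$. Integrating in $x$, we get $LG_N=2mG_N$. The same holds
for $G_M$, and hence for $Y$.

Only the leading term $|z|^{2m}$ of $W$ survives $2m$ differentiations. With
the constant tensor $\mathbf T=\frac1{2m}\nb_z^{2m}|z|^{2m}$, we thus have
\[
\nb_{\xi_{n_1}}\cdots\nb_{\xi_{n_{2m}}}Y
=\mathbf T\int_\M a_{n_1}\cdots a_{n_{2m}}\,dx
\qquad\text{if }N<\max_j\ld_{n_j}\le M,
\]
and this derivative is zero if $\max_j\ld_{n_j}\le N$. By symmetry, at the
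cost of a factor $2m$, we may assume that $\ld_{n_1}>N$. Bessel's inequality
in the index $n_1$ then yields
\begin{align*}
|\nb^{2m}Y|^2
&\le\frac{2m|\mathbf T|^2}{\beta N^2}
\sum_{\ld_{n_2},\dots,\ld_{n_{2m}}\le M}\ \sum_{n_1}
\bigg(\int_\M\varphi_{n_1}\,a_{n_2}\cdots a_{n_{2m}}\,dx\bigg)^2\\
&\le\frac{C}{N^2}\sum_{\ld_{n_2},\dots,\ld_{n_{2m}}\le M}
\int_\M a_{n_2}^2\cdots a_{n_{2m}}^2\,dx
=\frac C{N^2}\int_\M\Big(\frac{\s_M}2\Big)^{2m-1}dx .
\end{align*}
Since $M\le2N$, the bound \eqref{key} follows from \eqref{var}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:G}]
For $M\le2N$, combine Lemmas~\ref{LEM:mom} and~\ref{LEM:key}. For larger $M$,
insert the intermediate cutoffs $2N,4N,\dots$ and sum the resulting geometric
series.
\end{proof}

\subsection{Nelson's argument}\label{SUB:Nel}

\begin{proof}[Proof of Proposition~\ref{PROP:Gibbs}]
The polynomial $W$ is homogeneous of degree $m$ in $(|z|^2,\s)$ and has
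leading term $|z|^{2m}$. Hence $W(z;\s)\ge-C\s^m$, and \eqref{var} gives the
pointwise bound $G_K\ge-CK^{1/(16m)}$ for all $K\ge1$.

Let $\tau\ge\tau_0$, where $\tau_0$ is a large constant, and set
$N=\tau^{8m}$. For every $K\le N$ we then have
$G_K\ge-C\sqrt\tau\ge1-\tau$. So the event $\{G_M<-\tau\}$ is empty if
$M\le N$, and is contained in $\{|G_M-G_N|>1\}$ if $M>N$. Chebyshev's
inequality and Proposition~\ref{PROP:G}, with $\eps=\frac12$ and exponent
$\tau^2$, give
\[
\mu(G_M<-\tau)\le\big(C\tau^{2m}N^{-\frac12}\big)^{\tau^2}
=\big(C\tau^{-2m}\big)^{\tau^2}\le e^{-\tau^2}
\]
for all $M\ge1$. It follows that the functions $e^{-\beta G_M}$ are bounded
in every $L^p(\mu)$, $p<\infty$. By Fatou's lemma along a subsequence,
$e^{-\beta G}$ belongs to these spaces too. Convergence follows from
$|e^{-a}-e^{-b}|\le|a-b|(e^{-a}+e^{-b})$, the Cauchy--Schwarz inequality and
Proposition~\ref{PROP:G}.
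\end{proof}

\section{The Wick ordered nonlinearity}\label{SEC:F}

\begin{proof}[Proof of Proposition~\ref{PROP:F}]
Differentiation under the integral sign gives
\begin{equation}\label{grad}
\nb_{\xi_n}G_N=\frac{\ft{F_N(u)}(n)}{\sqrt\beta\,\jb{\ld_n}}
\end{equation}
for every $n$, both sides being zero when $\ld_n>N$. Suppose that
$N\le M\le2N$, and let $Y=G_M-G_N$. As $F_M(u)-F_N(u)$ lies in $E_{2N}$ and
$1+s\ge0$, we obtain
\[
\|F_M(u)-F_N(u)\|_{H^s}
\le(3N)^{1+s}\|F_M(u)-F_N(u)\|_{H^{-1}}
=(3N)^{1+s}\sqrt\beta\,|\nb Y| .
\]
Lemma~\ref{LEM:mom}, applied to $X=\nb Y$ with $k=2m-1$, and \eqref{key} show
that $\|\nb Y\|_{L^p}\le C_\eps p^{m-\frac12}N^{-1+\eps}$. This proves the
claim for $M\le2N$. Since $s+\eps<0$, the general case follows by dyadic
summation as before.
\end{proof}

\section{Proof of Theorem~\ref{THM}}\label{SEC:dyn}

From now on the cutoffs are integers, and $\mu$, $\rho_N$, $\rho$ are viewed
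as measures on $H^{-4}$. By Proposition~\ref{PROP:Gibbs}, $Z_N\to Z>0$ and
the densities $d\rho_N/d\mu$ converge to $d\rho/d\mu$ in $L^2(\mu)$. Hence
$\rho_N\to\rho$ in total variation and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\|f\|_{L^p(\rho_N)}+\|f\|_{L^p(\rho)}\le C\|f\|_{L^{2p}(\mu)}
\end{equation}
for $1\le p<\infty$, uniformly in $N$.

\subsection{The truncated dynamics}

Consider the equation
\begin{equation}\label{NLSN}
i\dt u+\Delta u=F_N(u).
\end{equation}

\begin{lemma}\label{LEM:inv}
Equation \eqref{NLSN} has a continuous global solution map
$\Phi_N:H^{-4}\to\X$, and its flow preserves $\rho_N$.
\end{lemma}

\begin{proof}
Under $\rho_N$, the modes with $\ld_n>N$ are rotation invariant Gaussians,
independent of each other and of $v=\PP_Nu$. The equation rotates each of
them at a constant speed, and so preserves their law.

By \eqref{grad}, $v$ solves the Hamiltonian system
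$i\dt v=\nb_vH_N(v)$ on the finite-dimensional space $E_N$, where
$H_N(v)=\frac12\sum_n\ld_n^2|\ft v(n)|^2+G_N(v)$ and the gradient is taken
for the real $L^2$ inner product. At each point $x$, the Wick power
$\wick{|v|^{2m-2}v}$ is a real multiple of $v$. Therefore $\|v\|_{L^2}$ is
conserved, and the flow is global. It also conserves $H_N$ and, by
Liouville's theorem, Lebesgue measure on $E_N$. It thus preserves the law of
$v$, whose density is proportional to
$\exp\big(-\beta H_N(v)-\frac\beta2\|v\|_{L^2}^2\big)$.
\end{proof}

Let $\nu_N=\rho_N\circ\Phi_N^{-1}$. Under this measure on $\X$, the path $u$
solves \eqref{NLSN}, and $u(t)$ has law $\rho_N$ for each $t$.

\subsection{Tightness}

\begin{lemma}\label{LEM:tight}
A subsequence of $\{\nu_N\}$ converges weakly to a probability measure $\nu$
on $\X$. Under $\nu$, the law of $u(t)$ is $\rho$ for every $t\in\R$.
\end{lemma}

\begin{proof}
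Under $\nu_N$ we have, almost surely, $u\in C^1(\R;H^{-3})$ and
$\|\dt u\|_{H^{-3}}\le\|u\|_{H^{-1}}+\|F_N(u)\|_{H^{-1}}$. Put
\[
\Psi(u)=\int_\R e^{-|t|}
\big(\|u(t)\|_{H^{-3}}^2+\|\dt u(t)\|_{H^{-3}}^2\big)\,dt .
\]
By invariance, \eqref{CS}, \eqref{var} and Proposition~\ref{PROP:F},
\[
\int\Psi\,d\nu_N
\le C\int\big(\|\phi\|_{H^{-1}}^2+\|F_N(\phi)\|_{H^{-1}}^2\big)\,d\rho_N
\le C
\]
uniformly in $N$. The set $\{u\in C^1(\R;H^{-3}):\Psi(u)\le A\}$ is bounded
in $C^{1/2}([-T,T];H^{-3})$ for each $T$, and $H^{-3}$ embeds compactly in
$H^{-4}$. By the Arzel\`a--Ascoli theorem, the closure of this set in $\X$ is
compact. Its $\nu_N$-measure is at least $1-C/A$. Hence $\{\nu_N\}$ is tight,
and Prokhorov's theorem provides a weakly convergent subsequence. The last
claim holds because $u\mapsto u(t)$ is continuous on $\X$ and
$\rho_N\to\rho$.
\end{proof}

\subsection{Passage to the limit}

Fix $T>0$. For $K\in\N$ and $u\in\X$, we measure the failure of $u$ to solve
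the equation with cutoff $K$ by
\[
D_K(u)=\sup_{|t|\le T}\bigg\|u(t)-e^{it\Delta}u(0)
+i\int_0^te^{i(t-t')\Delta}F_K(u(t'))\,dt'\bigg\|_{H^{-4}} .
\]
Since $F_K$ is a polynomial in finitely many modes, $D_K$ is continuous on
$\X$. Let $N\ge K$. We have $D_N=0$ almost surely under $\nu_N$, so that
invariance, \eqref{CS} and Proposition~\ref{PROP:F} give
\[
\int D_K\,d\nu_N\le2T\,\|F_N-F_K\|_{L^1(\rho_N;H^{-1})}\le CTK^{-\frac12}.
\]
The integral of a nonnegative continuous function is lower semicontinuous
under weak convergence. Hence $\int D_K\,d\nu\le CTK^{-1/2}$, and Fatou's
lemma yields
\begin{equation}\label{defect}
\liminf_{K\to\infty}D_K(u)=0\qquad\text{for $\nu$-almost every }u .
\end{equation}

Next, let $-1\le s<0$ and $p=4/|s|$. We use Lemma~\ref{LEM:tight},
\eqref{CS}, and Proposition~\ref{PROP:F} with $\eps=|s|/2$, to get
\[
\int\sum_{K}\|F_K(u)-F(u)\|_{L^p([-T,T];H^s)}^p\,d\nu
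=2T\sum_K\|F_K-F\|_{L^p(\rho;H^s)}^p
\le C_sT\sum_KK^{-2}<\infty .
\]
Therefore, for $\nu$-almost every $u$,
\begin{equation}\label{conv}
F_K(u)\longrightarrow F(u)\qquad\text{in }L^1([-T,T];H^s).
\end{equation}
Also $u(0)\in H^s$ almost surely, as $u(0)$ has law $\rho$.

Letting $T$ and $1/|s|$ run through $\N$, we find a Borel set
$\mathcal S\subset\X$ with $\nu(\mathcal S)=1$ on which these three
properties hold for all $T>0$ and $s<0$. Let $u\in\mathcal S$. Together,
\eqref{defect} and \eqref{conv} give Duhamel's formula \eqref{Duh}. Since
$u(0)\in H^s$ and $F(u)\in L^1_{\rm loc}(\R;H^s)$, the right-hand side of
\eqref{Duh} belongs to $C(\R;H^s)$ for every $s<0$. Thus every
$u\in\mathcal S$ is a global solution. In view of Lemma~\ref{LEM:tight}, the
measure $\nu$ has the required properties.

Finally, by inner regularity, $\mathcal S$ contains a countable union
$\mathcal S'$ of compact sets with $\nu(\mathcal S')=1$. The set
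$\Sigma=\{u(0):u\in\mathcal S'\}$ is again a countable union of compact sets,
hence Borel, and $\rho(\Sigma)\ge\nu(\mathcal S')=1$. By construction, each
$\phi\in\Sigma$ is the initial value of a global solution. This proves
Theorem~\ref{THM}. \qed

\end{document}
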